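\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Counting Ruelle resonances of Gevrey hyperbolic flows without Markov partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\st}{\textup{st}}
\newcommand{\un}{\textup{un}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\begin{document}

\maketitle

\begin{abstract}
J\'ez\'equel recently proved that an $s$-Gevrey hyperbolic flow in dimension $n$ has $\mathcal{O}(r^{1+(n-1)s})$ Ruelle resonances of modulus at most $r$. We give a short proof of this theorem and of the accompanying bound on the dynamical determinant. Symbolic dynamics is replaced by a smoothed first return to a cross-section, which counts each periodic orbit exactly once. The dynamical determinant is then the Fredholm determinant of a single explicit matrix.
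\end{abstract}

\section{Introduction}

Let $\phi=(\phi_t)_{t\in\R}$ be a $C^\infty$ Anosov flow on a compact manifold $M$ of dimension $n$. The long-time behaviour of $\phi$ is reflected in the correlations $\int_M (f\circ\phi_t)g\,\mathrm{d}x$ of smooth functions. Their Laplace transforms extend meromorphically to $\CC$ \cite{BL,FS}, and the poles that occur are the \emph{Ruelle resonances} of $\phi$. This paper is about the number $N(r)$ of resonances of modulus at most $r$, counted with multiplicity.

Resonances can be read from the periodic orbits, through the \emph{dynamical determinant}
\begin{equation*}
d(z)=\exp\Bigg(-\sum_{\gamma\in\mathfrak{P}}\frac{T_\gamma^{\#}}{T_\gamma}\frac{e^{-zT_\gamma}}{|\det(I-\mathcal{P}_\gamma)|}\Bigg),\qquad \re z\gg1
\end{equation*}
(the notation is recalled in \S\ref{subsection:flows}). This function extends to an entire function, which vanishes precisely at the resonances \cite{GLP,DZ,DG}. A growth estimate for $d$ therefore bounds $N(r)$.

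The known estimates need more regularity than $C^\infty$. For real-analytic flows, the work of Rugh \cite{Rugh} and Fried \cite{Fried} leads to $N(r)=\mathcal{O}(r^n)$. For $s$-Gevrey flows, Guedes Bonthonneau and J\'ez\'equel \cite{GBJ} obtained $\mathcal{O}(r^{ns})$, and J\'ez\'equel \cite{J26} then lowered the exponent. Our purpose is to give a simpler proof of his results. For Anosov flows they read as follows.

\begin{theorem}\label{theorem:resonances_anosov}
An $s$-Gevrey Anosov flow in dimension $n$, with $s>1$, satisfies $N(r)=\mathcal{O}(r^{1+(n-1)s})$ as $r\to+\infty$.
\end{theorem}

\begin{theorem}\label{theorem:determinant_anosov}
For such a flow, $|d(z)|\leq C\exp(C|z|^{1+(n-1)s})$ for some $C>0$ and all $z\in\CC$.
\end{theorem}

We prove them in the full generality of \cite{J26}, which allows basic sets and vector bundles: see Theorems \ref{theorem:resonances} and \ref{theorem:determinant}.

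\begin{remark}
When $1+(n-1)s$ is an integer, the bound on $d$ in \cite{J26} has an extra factor $\log(1+|z|)$ in the exponential, suspected there to be an artifact. It comes from estimating a quotient of entire functions. No quotient appears in our argument, and so neither does the logarithm.
\end{remark}

\subsection*{Strategy of proof}

Following \cite{Rugh,Fried,JZ,J26}, we study the maps that the flow induces between transverse disks. The first return map to a union $\Sigma$ of such disks is discontinuous at the orbits that meet the boundary of $\Sigma$. If the hyperbolic set is topologically one-dimensional, the boundary can be kept away from it \cite{BW}. Nonnenmacher, Sj\"ostrand and Zworski \cite{NSZ} use this to describe scattering resonances by a single determinant. For an Anosov flow the boundary cannot be avoided.

The solution in \cite{J26} is to take a Markov partition and extend each branch of the return map beyond its rectangle. Orbits that meet the boundaries of the rectangles are then miscounted. The method of Manning \cite{Manning} and Bowen \cite{Bowen} corrects the count with a family of auxiliary subshifts, and $d$ comes out as an alternating product of Fredholm determinants.

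We smooth the return map instead. Take a cutoff function $\chi:\Sigma\to[0,1]$ such that every orbit meets $\{\chi=1\}$. Each time an orbit crosses $\Sigma$, at a point $x$, let it stop with probability $\chi(x)$ and go on with probability $1-\chi(x)$. The probability of a given return is smooth, because crossings near the boundary of $\Sigma$ have no effect. A periodic orbit is counted once for each non-empty set of stops along it, and the probabilities of these sets add up to $1$. There is thus nothing to correct. Inducing on a function rather than on a set is a classical device for Markov chains, see Neveu \cite{Neveu}. We do not know of an earlier use for dynamical determinants of flows.

This removes the Markov partition and its Gevrey regularization, the auxiliary subshifts, the division of entire functions, and the separate treatment of a single periodic orbit. The holomorphic continuation of $d$, which \cite{J26} takes from \cite{DG}, becomes a conclusion.

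It remains to study one transfer operator. Here we follow the plan of \cite[\S5]{J26}, which builds on \cite{FR} and \cite[Appendix B]{J24}: use localized Fourier modes, weight them by an escape function, apply non-stationary phase, and compute traces by Poisson summation. We shorten it by working with a matrix instead of a space of ultradistributions. We also mollify the traces, as Atiyah and Bott do \cite{AB}, so that only the non-degeneracy of periodic orbits is needed to compute them. Stable manifolds, local product structure and expansivity are never used. The only outside inputs are standard facts on Gevrey functions and Fredholm determinants, listed in \S\ref{section:preliminaries}.

\subsection*{Structure of the paper}

Definitions and the general statements are in \S\ref{section:preliminaries}. In \S\ref{section:returns}, we introduce the smoothed return, count periodic orbits, and deduce the theorems from the existence of a suitable matrix (Lemma \ref{lemma:matrix}). That matrix is constructed in \S\ref{section:operator}. Appendix \ref{appendix} contains the integration by parts that we need.

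\section{Preliminaries}\label{section:preliminaries}

The letters $C$ and $c$ denote positive constants that may change at each occurrence. They never depend on $z$, on a frequency, on a periodic orbit or on a number of iterations.

\subsection{Hyperbolic sets and dynamical determinant}\label{subsection:flows}

Let $\phi$ be a smooth flow, generated by a vector field $X$, on a compact Riemannian manifold $M$. Let $K$ be a compact invariant set on which $X$ does not vanish.

\begin{definition}\label{definition:hyperbolic}
The set $K$ is \emph{hyperbolic} if there is a continuous\footnote{As is well known, continuity follows from the other requirements.} invariant splitting $TM|_K=E_\un\oplus E_\st\oplus\R X$ such that, for $t\geq0$,
\[
\|D\phi_t|_{E_\st}\|\leq Ce^{-ct}\quad\text{and}\quad\|D\phi_{-t}|_{E_\un}\|\leq Ce^{-ct}.
\]
It is \emph{locally maximal} if $K=\bigcap_{t\in\R}\phi_t(U)$ for some open neighbourhood $U$ of $K$, and hence for every smaller one.
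\end{definition}

Basic sets have both properties by definition. So does $K=M$ for an Anosov flow. We assume them from now on.

Let $E\to M$ be a vector bundle of rank $\nu$, which we complexify if it is real. Let $\Phi$ be a \emph{lift} of $\phi$, that is, a flow on $E$ made of linear maps $\Phi_t(x):E_x\to E_{\phi_t(x)}$. Write $\mathfrak{P}$ for the set of periodic orbits in $K$, primitive or not. An element $\gamma$ of $\mathfrak{P}$ is determined by its image and its length $T_\gamma$, which is a multiple of the minimal period $T_\gamma^{\#}$. For $x$ on $\gamma$, let $\Phi_\gamma=\Phi_{T_\gamma}(x)$, and let $\mathcal{P}_\gamma$ be the map induced by $D\phi_{T_\gamma}(x)$ on $T_xM/\R X(x)\simeq E_\un(x)\oplus E_\st(x)$. Up to conjugacy, these maps do not depend on $x$. Hyperbolicity gives $\det(I-\mathcal{P}_\gamma)\neq0$, and the group law gives $|\tr\Phi_\gamma|\leq Ce^{CT_\gamma}$.

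The dynamical determinant is
\begin{equation}\label{eq:determinant}
d(z)=\exp\Bigg(-\sum_{\gamma\in\mathfrak{P}}\frac{T_\gamma^{\#}}{T_\gamma}\,\alpha_\gamma(z)\Bigg),\qquad\text{where}\quad \alpha_\gamma(z)=\frac{\tr(\Phi_\gamma)\,e^{-zT_\gamma}}{|\det(I-\mathcal{P}_\gamma)|}.
\end{equation}
In the Gevrey case, our proof will show that the series converges for $\re z\gg1$ and that $d$ extends to an entire function. As in \cite{J26}, we take the zeros of this extension, with their multiplicities, as the definition of the resonances. For the agreement with the spectral definition, see \cite{DG}.

\subsection{Gevrey regularity}

Fix $s>1$. A smooth function $f$ on an open subset of $\R^k$ is $s$-Gevrey, or $G^s$, if on each compact set it satisfies $|\partial^\beta f|\leq BR^{|\beta|}\beta!^s$ for some constants $B,R$ and all multi-indices $\beta$. This class contains the real-analytic functions and is stable under sums, products, differentiation and composition. The implicit function theorem holds in it, and there are $G^s$ cutoff functions and partitions of unity. See \cite{KMR} and the references there. Manifolds and bundles of class $G^s$ are defined by $G^s$ atlases. A flow is $G^s$ if it is so jointly in time and space.

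\subsection{Fredholm determinants}\label{subsection:fredholm}

We use the following facts \cite{Simon}. A matrix $\M=(\M_{p,q})$ with countable index set and $\sum_{p,q}|\M_{p,q}|<\infty$ defines a trace class operator on $\ell^2$, whose trace norm is at most this sum. The determinant $\det(I-\M)$ is a holomorphic function of $\M$ for the trace norm, and for small $\zeta\in\CC$,
\begin{equation}\label{eq:det_trace}
\det(I-\zeta\M)=\exp\Bigg(-\sum_{m\geq1}\frac{\zeta^m}{m}\tr\M^m\Bigg).
\end{equation}
Hadamard's inequality, applied to the finite truncations of $I-\M$, gives in the limit
\begin{equation}\label{eq:hadamard}
|\det(I-\M)|\leq\prod_p\Big(1+\sum_q|\M_{p,q}|\Big).
\end{equation}

\subsection{Detailed results}

In the rest of the paper, $s>1$, the data $M,\phi,E,\Phi$ are $G^s$, the dimension of $M$ is $n$, and $K$ is a locally maximal hyperbolic set. The next two statements contain \cite[Theorems 3 and 4]{J26}.

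\begin{theorem}\label{theorem:resonances}
For $r\geq1$, there are at most $Cr^{1+(n-1)s}$ resonances of modulus at most $r$.
\end{theorem}

\begin{theorem}\label{theorem:determinant}
The function \eqref{eq:determinant} extends holomorphically to $\CC$, where it satisfies
\[
|d(z)|\leq C\exp\big(C|z|^{1+(n-1)s}\big).
\]
\end{theorem}

Theorems \ref{theorem:resonances_anosov} and \ref{theorem:determinant_anosov} are the case $K=M$, with the trivial lift to $M\times\CC$. If $n=1$, then $K$ is a finite union of circles, $d$ is a finite product of functions $\det(I-e^{-zT_\gamma}\Phi_\gamma)$, and both results are clear. We assume therefore that $n\geq2$.

\section{Smoothed returns}\label{section:returns}

\subsection{Choice of a cross-section}

A \emph{disk} will be the image of the closed unit ball of $\R^{n-1}$ by a $G^s$ embedding that is defined near this ball and transverse to $X$. We also ask that $E$ have a $G^s$ trivialization near it. Its \emph{interior} is the image of the open ball. The maps $\phi_t$ send disks to disks. The following construction is standard, compare \cite{BW}.

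\begin{lemma}\label{lemma:section}
There are finitely many pairwise disjoint disks, a compactly supported $G^s$ function $\chi:\Sigma\to[0,1]$ on the union $\Sigma$ of their interiors, and $T_0>0$, such that the orbit of each $x\in K$ meets $\{\chi=1\}$ at some time in $(0,T_0)$.
\end{lemma}

\begin{proof}
Flowing an open piece of a transverse hypersurface during an open interval of time gives an open subset of $M$. By compactness, there are thus disks $D_1,\dots,D_k$, and compact sets $Y_i$ in their interiors, such that each orbit in $K$ meets some $Y_i$.

We replace the $D_i$, one after the other, by families of disjoint disks. Let $S$ be the union of the disks produced before step $i$. Take $\eta>0$ such that the disks $\phi_t(D_i)$, $|t|<\eta$, are pairwise disjoint. The orbit of a point $x\in Y_i$ meets the closed set $S$ at a discrete set of times. So there are a disk $D_x\subseteq D_i$ centred at $x$ and a non-empty open interval $I_x\subseteq(-\eta,\eta)$ such that $\phi_t(D_x)$ misses $S$ for $t\in I_x$. Cover $Y_i$ by the interiors of finitely many $D_x$, choose distinct times $t_x\in I_x$, and replace $D_i$ by the disks $\phi_{t_x}(D_x)$.

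At the end, each orbit in $K$ meets $\Sigma$. Exhaust $\Sigma$ by an increasing sequence of relatively compact open subsets $\Sigma_j$. The open sets $\bigcup_{|t|<j}\phi_t(\Sigma_j)$ cover $K$, so one of them contains $K$. As $K$ is invariant, we may take $T_0=2j$ and any $\chi$ equal to $1$ on $\Sigma_j$.
\end{proof}

We extend $\chi$ by zero to $M\setminus\Sigma$.

\subsection{Flights and their weights}

A \emph{flight} of duration $t$ is a pair $(x,t)\in\Sigma\times(0,+\infty)$ with $\phi_t(x)\in\Sigma$. It need not be a first return. Let $\mathcal{R}$ be the set of flights. Since $\Sigma$ is an embedded hypersurface transverse to $X$, the implicit function theorem gives:
\begin{quote}
$(*)$ If $x_0\in\Sigma$, $t_0\in\R$ and $\phi_{t_0}(x_0)\in\Sigma$, then near $(x_0,t_0)$ the solutions $(x,t)\in\Sigma\times\R$ of $\phi_t(x)\in\Sigma$ form the graph of a $G^s$ function $t=\tau(x)$.
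\end{quote}
Hence $\mathcal{R}$ is a $G^s$ manifold. For $t_0=0$ the function $\tau$ is zero. By compactness, it follows that all flights starting in $\supp\chi$ last at least some time $t_{\min}>0$.

Define the \emph{weight} of a flight by
\begin{equation}\label{eq:weight}
w(x,t)=\chi(x)\prod_{0<u<t}\big(1-\chi(\phi_u(x))\big).
\end{equation}
This is a finite product, because an orbit meets $\supp\chi$ at a closed and discrete set of times.

\begin{lemma}\label{lemma:smooth}
The function $w$ is $G^s$ on $\mathcal{R}$.
\end{lemma}

\begin{proof}
Fix a flight $(x_0,t_0)$. Let $0=u_0<\dots<u_k=t_0$ consist of $0$, $t_0$, and the times in between at which the orbit of $x_0$ is in $\supp\chi$. Let $\tau_i$ be given by $(*)$ at $(x_0,u_i)$. Suppose that $x\in\Sigma$ is close to $x_0$, and that $\phi_u(x)\in\supp\chi$ with $0<u<\tau_k(x)$. As $\supp\chi$ is compact, $u$ is close to some $u_i$, and so $u=\tau_i(x)$. Therefore
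\[
w(x,\tau_k(x))=\chi(x)\prod_{0<i<k}\big(1-\chi(\phi_{\tau_i(x)}(x))\big),
\]
which is a $G^s$ function of $x$.
\end{proof}

\subsection{Exact counting of periodic orbits}

An \emph{$m$-cycle} is a sequence of flights $(x_0,t_0),\dots,(x_{m-1},t_{m-1})$ with $\phi_{t_i}(x_i)=x_{i+1}$, where $x_m=x_0$. It \emph{traces} the periodic orbit through $x_0$ of length $\sum_it_i$, and its weight is $\prod_iw(x_i,t_i)$. For $\gamma\in\mathfrak{P}$, let $w_m(\gamma)\geq0$ be the total weight of the $m$-cycles that trace $\gamma$. It vanishes if $T_\gamma<mt_{\min}$.

\begin{lemma}\label{lemma:count}
Each $\gamma\in\mathfrak{P}$ satisfies $\displaystyle\sum_{m\geq1}\frac{w_m(\gamma)}{m}=\frac{T_\gamma^{\#}}{T_\gamma}$.
\end{lemma}

\begin{proof}
Use the flow to parametrize $\gamma$ by the circle $\R/T_\gamma\Z$, and put $\chi_u=\chi(\gamma(u))$. Let $Z$ be the finite set of points $u$ of the circle with $\chi_u>0$. To a subset $S\subseteq Z$ and a point $u\in S$, associate the cycle that starts at $\gamma(u)$ and goes once around the circle, stopping at the points of $S$. It has $|S|$ flights, and by \eqref{eq:weight} its weight is
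\[
\pi(S)=\prod_{v\in S}\chi_v\prod_{v\in Z\setminus S}(1-\chi_v).
\]
Each cycle of non-zero weight that traces $\gamma$ comes from exactly $T_\gamma/T_\gamma^{\#}$ pairs $(S,u)$. Indeed, $u$ can be any solution of $\gamma(u)=x_0$, and the durations $t_i$ then determine $S$. Consequently,
\[
\frac{T_\gamma}{T_\gamma^{\#}}\sum_{m\geq1}\frac{w_m(\gamma)}{m}=\sum_{S\neq\emptyset}\sum_{u\in S}\frac{\pi(S)}{|S|}=\sum_{S\neq\emptyset}\pi(S)=1-\prod_{v\in Z}(1-\chi_v).
\]
The last product is zero, since $\gamma$ meets $\{\chi=1\}$.
\end{proof}

The analytic part of the proof is the next lemma, established in \S\ref{section:operator}.

\begin{lemma}\label{lemma:matrix}
There are a finite set $J$ and a matrix $\M(z)$ indexed by $J\times\Z^{n-1}$, whose entries are entire functions of $z$, such that
\begin{equation}\label{eq:entries}
|\M_{p,q}(z)|\leq C\exp\big(C|z|-c|\ell_p|^{1/s}-c|\ell_q|^{1/s}\big),
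\end{equation}
where $\ell_p$ is the component of $p$ in $\Z^{n-1}$, and such that for $m\geq1$
\begin{equation}\label{eq:traces}
\tr\M(z)^m=\sum_{\gamma\in\mathfrak{P}}w_m(\gamma)\,\alpha_\gamma(z).
\end{equation}
The last sum has finitely many non-zero terms.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{theorem:resonances} and \ref{theorem:determinant}]
By \eqref{eq:entries}, the finite truncations of $\M(z)$ converge in trace norm, locally uniformly in $z$. So $\det(I-\M(z))$ is entire. Moreover $\sum_q|\M_{p,q}(z)|\leq\exp(b-c|\ell_p|^{1/s})$ with $b=C(1+|z|)\geq1$. In \eqref{eq:hadamard}, the $\mathcal{O}(b^{(n-1)s})$ indices with $c|\ell_p|^{1/s}\leq2b$ each give a factor at most $e^{2b}$. The product of the other factors is at most $\exp\big(\sum_pe^{-c|\ell_p|^{1/s}/2}\big)$, a finite constant. Thus
\[
|\det(I-\M(z))|\leq C\exp\big(C|z|^{1+(n-1)s}\big).
\]

We now identify this determinant with $d$. Apply Lemma \ref{lemma:matrix} at $z=0$ to the trivial lift on $M\times\CC$, with the same $\Sigma$ and $\chi$. This gives $\sum_\gamma w_m(\gamma)|\det(I-\mathcal{P}_\gamma)|^{-1}\leq C^m$. Recall that $|\tr\Phi_\gamma|\leq Ce^{CT_\gamma}$, and that $T_\gamma\geq mt_{\min}$ when $w_m(\gamma)\neq0$. For $\re z$ large and all $m\geq1$, we deduce
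\[
\sum_\gamma w_m(\gamma)|\alpha_\gamma(z)|\leq2^{-m}.
\]
For such $z$, the identity \eqref{eq:det_trace} extends analytically to $\zeta=1$, and we may exchange the sums over $m$ and $\gamma$. By Lemma \ref{lemma:count}, the series in \eqref{eq:determinant} converges absolutely and
\[
\det(I-\M(z))=\exp\Bigg(-\sum_{\gamma\in\mathfrak{P}}\alpha_\gamma(z)\sum_{m\geq1}\frac{w_m(\gamma)}{m}\Bigg)=d(z).
\]
This proves Theorem \ref{theorem:determinant}. Theorem \ref{theorem:resonances} follows from Jensen's formula, centred at a point of large real part, where $d$ does not vanish.
\end{proof}

\section{Transfer operator for the smoothed return}\label{section:operator}

We turn to Lemma \ref{lemma:matrix}. The matrix is defined in \eqref{eq:matrix}, and its two properties are checked in \S\ref{subsection:entries} and \S\ref{subsection:traces}.

\subsection{Escape function}

Let $X^\perp\subseteq T^*M$ be the closed set of covectors that vanish on $X$. It is preserved by the flow $\Theta_t(x,\xi)=(\phi_t(x),(D\phi_t(x)^{-1})^\top\xi)$. We obtain an escape function by averaging along this flow, a familiar device (compare \cite{Lewowicz,FS}).

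\begin{lemma}\label{lemma:escape}
There are an open neighbourhood $U$ of $K$ with $K=\bigcap_t\phi_t(U)$, and a continuous function $G:X^\perp\to\R$, positively homogeneous of degree $1/s$ in $\xi$, with the following property. If $\xi\neq0$, $t>0$, and $\phi_u(x)\in U$ for $0\leq u\leq t$, then $G(\Theta_t(x,\xi))>G(x,\xi)$.
\end{lemma}

\begin{proof}
We omit base points. Over $K$, write $\xi\in X^\perp$ as $\xi_++\xi_-$, with $\xi_\pm\in X^\perp$, where $\xi_+$ vanishes on $E_\un$ and $\xi_-$ on $E_\st$. By duality, Definition \ref{definition:hyperbolic} gives for $t\geq0$
\[
|\Theta_{\pm t}\xi_\pm|\geq C^{-1}e^{ct}|\xi_\pm|\quad\text{and}\quad|\Theta_{\pm t}\xi_\mp|\leq Ce^{-ct}|\xi_\mp|.
\]
The larger of $|\xi_+|$ and $|\xi_-|$ is at least $|\xi|/2$. So, for a large fixed $T$,
\begin{equation}\label{eq:convexity}
|\Theta_T\xi|^{1/s}+|\Theta_{-T}\xi|^{1/s}-2|\xi|^{1/s}>0
\end{equation}
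for all non-zero $\xi\in X^\perp$ over $K$. By homogeneity and compactness, the same holds over a small neighbourhood $U$ of $K$. Set
\[
G(\xi)=\int_0^T|\Theta_u\xi|^{1/s}\,\mathrm{d}u-\int_{-T}^0|\Theta_u\xi|^{1/s}\,\mathrm{d}u.
\]
The derivative of $G$ along $\Theta$ is the left-hand side of \eqref{eq:convexity}.
\end{proof}

\subsection{The operator and its matrix}

Identify $\Sigma$ with a union of disjoint open balls in $\R^{n-1}$, and $E|_\Sigma$ with $\Sigma\times\CC^\nu$. Restriction of covectors to $T\Sigma$ identifies $X^\perp|_\Sigma$ with $T^*\Sigma=\Sigma\times\R^{n-1}$, so $G$ becomes a function on this space.

Let $\mathcal{R}_0$ be the set of flights of duration at most $T_0$ with both endpoints in $K\cap\supp\chi$. It is compact, since these durations are at least $t_{\min}$. By $(*)$, it is covered by finitely many open subsets of $\mathcal{R}$, each of which is the graph of a $G^s$ function $\tau_j$ on an open set $V_j\subseteq\Sigma$. We take the $V_j$ so small that $\phi_u(x)\in U$ for $x\in V_j$ and $0\leq u\leq\tau_j(x)$. Choose $G^s$ functions $\rho_j$ on $\mathcal{R}$, compactly supported in these graphs, whose sum $\rho$ equals $1$ on $\mathcal{R}_0$. For $x\in V_j$, put
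\[
F_j(x)=\phi_{\tau_j(x)}(x)\quad\text{and}\quad W_j(x)=(\rho_jw)(x,\tau_j(x))\;\Phi_{\tau_j(x)}(x)^\top.
\]
These maps are $G^s$, by Lemma \ref{lemma:smooth} for the second one. The transfer operator acts on $C^\infty(\Sigma,\CC^\nu)$ by
\[
L_zf=\sum_je^{-z\tau_j}\,W_j\cdot(f\circ F_j).
\]
It is bounded for the supremum norm, and $L_zf$ is always supported in the compact set $Q=\bigcup_j\supp W_j$.

The derivative $DF_j(x)$ agrees modulo $X$ with $D\phi_t(x)$ at $t=\tau_j(x)$. Hence $\Theta_{\tau_j(x)}$ sends $(x,DF_j(x)^\top\eta)$ to $(F_j(x),\eta)$, and Lemma \ref{lemma:escape} gives $G(F_j(x),\eta)>G(x,DF_j(x)^\top\eta)$ for $\eta\neq0$. By compactness, there are $c_0>0$ and $\delta\in(0,1/4)$ with the following property. For every $j$, every $x\in\supp W_j$, all $a,b\in\Sigma$ with $|a-x|\leq\delta$ and $|b-F_j(x)|\leq\delta$, and every unit vector $(\xi,\eta)\in\R^{n-1}\times\R^{n-1}$,
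\begin{equation}\label{eq:gain}
\xi=DF_j(x)^\top\eta\quad\Longrightarrow\quad G(b,\eta)-G(a,\xi)>c_0.
\end{equation}

Choose a finite set $A\subseteq\Sigma$ and real $G^s$ functions $\theta_a$, $a\in A$, compactly supported in $\Sigma\cap B(a,\delta)$, with $\sum_a\theta_a^2=1$ on $Q$. Let $J=A\times\{1,\dots,\nu\}$, and let $(v_k)$ be the standard basis of $\CC^\nu$. For $p=(a,k,\ell)\in J\times\Z^{n-1}$, set
\[
\e_p(x)=\theta_a(x)e^{2\pi i\ell\cdot x}v_k\quad\text{and}\quad G_p=G(a,\ell).
\]
With $\langle\cdot,\cdot\rangle$ the $L^2$ inner product, and a small $\epsilon>0$ to be fixed below, define
\begin{equation}\label{eq:matrix}
\M_{p,q}(z)=e^{\epsilon(G_p-G_q)}\langle L_z\e_q,\e_p\rangle.
\end{equation}

\subsection{Bound on the entries}\label{subsection:entries}

\begin{proof}[Proof of \eqref{eq:entries}]
Let $p=(a,k,\ell)$ and $q=(b,k',\ell')$. Write $(\ell,\ell')=\lambda\omega$, with $\lambda\geq0$ and $\omega$ a unit vector. Then $\langle L_z\e_q,\e_p\rangle$ is the sum over $j$ of the integrals
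\begin{equation}\label{eq:integral}
\int h(x)\,e^{-z\tau_j(x)}\,e^{i\lambda\omega\cdot\Psi(x)}\,\mathrm{d}x,
\end{equation}
where $h=\theta_a\cdot(\theta_b\circ F_j)\cdot(W_j)_{k,k'}$ and $\Psi(x)=2\pi(-x,F_j(x))$. Only finitely many functions $h$ and $\Psi$ occur. The integrals are entire in $z$ and bounded by $Ce^{C|z|}$. Let $\Omega_{a,b}$ be the compact set of unit vectors $(\xi,\eta)$ with $G(b,\eta)-G(a,\xi)\leq c_0$.

If $\omega\notin\Omega_{a,b}$, then $G_p-G_q\leq-c_0\lambda^{1/s}$ by homogeneity, so that
\[
|\M_{p,q}(z)|\leq C\exp\big(C|z|-\epsilon c_0\lambda^{1/s}\big).
\]

If $\omega=(\xi,\eta)\in\Omega_{a,b}$, then \eqref{eq:gain} shows that $\nabla(\omega\cdot\Psi)=2\pi(DF_j^\top\eta-\xi)$ has no zero on $\supp h$. By Lemma \ref{lemma:phase}, the integral \eqref{eq:integral} is bounded by $C\exp(C|z|-c_1\lambda^{1/s})$, with $c_1>0$ independent of $p$, $q$ and $\epsilon$. Since $|G_p-G_q|\leq C\lambda^{1/s}$, we can fix $\epsilon$ so small that
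\[
|\M_{p,q}(z)|\leq C\exp\big(C|z|-\tfrac12c_1\lambda^{1/s}\big).
\]

In both cases \eqref{eq:entries} follows, because $2\lambda^{1/s}\geq|\ell|^{1/s}+|\ell'|^{1/s}$.
\end{proof}

\subsection{Computation of the traces}\label{subsection:traces}

\begin{proof}[Proof of \eqref{eq:traces}]
Let $f$ be smooth and supported in $Q$. Expand $\theta_af$ in Fourier series on the unit cube centred at $a$, multiply by $\theta_a$, and sum over $a$. This gives $f=\sum_p\langle f,\e_p\rangle\e_p$, with uniform convergence. Applying this to $f=L_z\e_q$, we find by induction on $m$ that
\[
(\M(z)^m)_{p,q}=e^{\epsilon(G_p-G_q)}\langle L_z^m\e_q,\e_p\rangle.
\]
The diagonal entries are absolutely summable, by \eqref{eq:entries}. Take $\varphi\in C_c^\infty(B(0,1))$ with integral $1$, and let $\hat\varphi(\xi)=\int\varphi(y)e^{-2\pi i\xi\cdot y}\,\mathrm{d}y$. Dominated convergence yields
\begin{equation}\label{eq:mollified}
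\tr\M(z)^m=\lim_{\sigma\to0^+}\sum_p\hat\varphi(\sigma\ell_p)\langle L_z^m\e_p,\e_p\rangle.
\end{equation}

The operator $L_z^m$ is a finite sum, over words $(j_0,\dots,j_{m-1})$, of operators $f\mapsto W\cdot(f\circ F)$. Here $F=F_{j_{m-1}}\circ\dots\circ F_{j_0}$, on the open set where this makes sense, and
\[
W(x_0)=e^{-z(t_0+\dots+t_{m-1})}\,W_{j_0}(x_0)\cdots W_{j_{m-1}}(x_{m-1}),
\]
with $x_{i+1}=F_{j_i}(x_i)$ and $t_i=\tau_{j_i}(x_i)$. The support of $W$ is compact, and contained both in $Q$ and in the domain of $F$.

Fix a word. If $F(x_0)=x_0$, the flights $(x_i,t_i)$ form an $m$-cycle. The orbit $\gamma$ that it traces stays in $U$, and thus belongs to $\mathfrak{P}$. The matrix $DF(x_0)$ is conjugate to $\mathcal{P}_\gamma$, and
\begin{equation}\label{eq:fixed_point}
\frac{\tr W(x_0)}{|\det(I-DF(x_0))|}=\alpha_\gamma(z)\prod_{i=0}^{m-1}(\rho_{j_i}w)(x_i,t_i).
\end{equation}
In particular, $x\mapsto F(x)-x$ is a local diffeomorphism at each of its zeros, and only finitely many of them lie in $\supp W$.

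Put $\varphi_\sigma(y)=\sigma^{1-n}\varphi(y/\sigma)$. For $\sigma<1/2$ and $|y|\leq1/2$, Poisson summation gives $\sum_\ell\hat\varphi(\sigma\ell)e^{2\pi i\ell\cdot y}=\varphi_\sigma(y)$. The supports of the $\theta_a$ have diameter less than $1/2$, so the contribution of our word to the sum in \eqref{eq:mollified} is
\[
\int\tr W(x)\sum_{a\in A}\theta_a(x)\theta_a(F(x))\,\varphi_\sigma(F(x)-x)\,\mathrm{d}x.
\]
For small $\sigma$, the integrand is supported near the fixed points of $F$ in $\supp W$. Near each of them we use the variable $y=F(x)-x$. Since $\sum_a\theta_a^2=1$ on $Q$, the integral converges, as $\sigma\to0$, to the sum of \eqref{eq:fixed_point} over the fixed points of $F$.

Now sum over words. An $m$-cycle in $K$ arises once from each word such that its $i$-th flight is in the graph of $\tau_{j_i}$ for all $i$. As $\sum_j\rho_j=\rho$, we obtain the finite sum
\[
\tr\M(z)^m=\sum_{\gamma\in\mathfrak{P}}\alpha_\gamma(z)\sum_{\substack{m\text{-cycles}\\\text{tracing }\gamma}}\ \prod_{i=0}^{m-1}\rho(x_i,t_i)\,w(x_i,t_i).
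\]
If a cycle in $K$ has non-zero weight, then all the $x_i$ are in $\supp\chi$, and all the $t_i$ are at most $T_0$, by Lemma \ref{lemma:section} and \eqref{eq:weight}. Its flights are therefore in $\mathcal{R}_0$, where $\rho=1$. So the inner sum is $w_m(\gamma)$.
\end{proof}

This proves Lemma \ref{lemma:matrix}.

\appendix

\section{Gevrey non-stationary phase}\label{appendix}

Estimates of the following type are classical, and \cite{J26} takes one from \cite{GBJ}. We include a direct proof, which keeps track of $z$.

\begin{lemma}\label{lemma:phase}
Let $V\subseteq\R^k$ be open. Let $\Psi:V\to\R^{k'}$, $\tau:V\to\R$ and $h:V\to\CC$ be $G^s$, with $S=\supp h$ compact. Let $\Omega\subseteq\R^{k'}$ be compact, and suppose that $\nabla(\omega\cdot\Psi)$ has no zero on $S$ for $\omega\in\Omega$. Then, for all $z\in\CC$, $\lambda\geq0$ and $\omega\in\Omega$,
\[
\left|\int h\,e^{-z\tau}e^{i\lambda\omega\cdot\Psi}\,\mathrm{d}x\right|\leq C\exp\big(C|z|-c\lambda^{1/s}\big).
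\]
\end{lemma}

\begin{proof}
The vector field $Y=\nabla(\omega\cdot\Psi)/|\nabla(\omega\cdot\Psi)|^2$ is $G^s$ in $(x,\omega)$ near the compact set $S\times\Omega$. Hence there are $B,R\geq1$, independent of $\omega$, such that $|\partial^\beta g|\leq BR^{|\beta|}\beta!^s$ on $S$ for each $g\in\{h,\tau,Y_1,\dots,Y_k\}$.

Fix an integer $m\geq1$ and let $\Lambda=2Rm^s$. For $0\leq j\leq m$ and $f$ smooth near $S$, put
\[
\|f\|_j=\max_{|\mu|\leq j}\Lambda^{-|\mu|}\sup_S|\partial^\mu f|.
\]
If $\beta\leq\mu$ and $|\mu|\leq m$, then $\binom{\mu}{\beta}\beta!^s\leq\big(\mu!/(\mu-\beta)!\big)^s\leq m^{s|\beta|}$. For $g$ as above, the Leibniz rule therefore gives
\[
\|gf\|_j\leq B\sum_\beta2^{-|\beta|}\,\|f\|_j=B_1\|f\|_j,\qquad B_1=2^kB.
\]
Two bounds follow, the first by expanding the exponential:
\[
\|he^{-z\tau}\|_m\leq B_1e^{B_1|z|}\quad\text{and}\quad\|\dive(fY)\|_{j-1}\leq kB_1\Lambda\|f\|_j\quad(1\leq j\leq m).
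\]
For $\lambda>0$, an integration by parts against $e^{i\lambda\omega\cdot\Psi}$ replaces an amplitude $f$ supported in $S$ by $i\lambda^{-1}\dive(fY)$. After $m$ of them, the integral is bounded by
\[
\operatorname{vol}(S)\,B_1e^{B_1|z|}\left(\frac{2kB_1Rm^s}{\lambda}\right)^m.
\]
Take for $m$ the integer part of $(\lambda/(2ekB_1R))^{1/s}$, so that the last factor is at most $e^{-m}$. If this integer is zero, then $\lambda$ is bounded and the trivial estimate $Ce^{C|z|}$ is enough.
\end{proof}

\end{document}
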